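\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{propA}{Proposition A}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\pl}{\partial}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\dive}{div}

\title[A short proof of an averaging theorem]{A short proof of the averaging theorem for Hamilton-Jacobi equations over Hamiltonian flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ishii and Kumagai proved that the solutions of the Dirichlet problem for a planar Hamilton-Jacobi equation with a large Hamiltonian drift converge to the maximal viscosity solution of an averaged problem on a graph. We give a shorter, self-contained proof. One explicit corrector serves for both the closed orbits and the separatrix. This reduces the theorem to one inequality along controlled paths and one comparison argument on the graph. No comparison principle in the plane and no barrier at the separatrix are needed, and two of the five hypotheses on the nonlinearity can be dropped.
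\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the limit, as $\ep\to0+$, of the solutions of
\begin{align}
\lambda u^\ep-\frac1\ep\, b\cdot Du^\ep+G(x,Du^\ep)&=0\quad\text{in }\Omega, \tag{$\mathrm{HJ}^\ep$}\label{HJe}\\
u^\ep&=g\quad\text{on }\pl\Omega. \tag{$\mathrm{BC}^\ep$}\label{BCe}
\end{align}
The constant $\lambda>0$ and the functions $G$ and $g$ are given. The drift is $b=(H_{x_2},-H_{x_1})$, and the domain $\Omega\subset\R^2$ is bounded by level curves of $H$. Fix an integer $N\ge2$, and put $\cI_0=\{0,\dots,N-1\}$ and $\cI_1=\cI_0\setminus\{0\}$. The hypotheses on $H$ are those of Ishii and Kumagai \cite{IK}.

\begin{itemize}
\item[(H1)] $H\in C^2(\R^2)$, and $H(x)\to\infty$ as $|x|\to\infty$.
\item[(H2)] The critical set of $H$ consists of $N$ points $z_i$, $i\in\cI_0$. Those with $i\in\cI_1$ are local minimum points, while $z_0=0$ and $H(0)=0$.
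\item[(H3)] For some $m\ge0$, $n\in(0,m+2)$ and $A_1,A_2>0$, the bounds $|H_{x_ix_j}(x)|\le A_1|x|^m$ $(i,j=1,2)$ and $|DH(x)|\ge A_2|x|^n$ hold near the origin.
\end{itemize}

The formulation of the problem rests on the following elementary description of the level sets; see \cite[Sections 1 and 5]{IK} and \cite[Section 2.2]{Ku17}. The set $D_0=\{H>0\}$ is connected, and $\pl D_0=\{H=0\}$. The set $\{H<0\}$ has $N-1$ components $D_i\ni z_i$, $i\in\cI_1$, and each $\pl D_i$ contains the origin. Fix $h_0>0$ and $h_i\in(H(z_i),0)$ for $i\in\cI_1$. Let $J_i$ be the open interval between $0$ and $h_i$, and set
\[
\Omega_i=\{x\in D_i\mid H(x)\in J_i\},\qquad
\Omega=\{H=0\}\cup\bigcup_{i\in\cI_0}\Omega_i .
\]
For $h\in\bar J_i\setminus\{0\}$, the set $c_i(h)=\{x\in D_i\mid H(x)=h\}$ is a single closed curve, which we call a loop. The boundary of $\Omega$ consists of the loops $\pl_i\Omega=c_i(h_i)$, and the origin is the only critical point in $\ol\Omega$. Collapsing each loop, and also the separatrix $\{H=0\}$, to a point turns $\ol\Omega$ into a graph with one node and $N$ edges.

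Averaging onto such graphs goes back to Freidlin and Wentzell \cite{FW} for random perturbations, and Ishii and Souganidis \cite{IS} gave a PDE treatment. Kumagai \cite{Ku16,Ku17} studied \eqref{HJe} for convex $G$. Ishii and Kumagai \cite[Theorem 3.1]{IK} allowed nonconvex $G$, imposed \eqref{BCe} in the viscosity sense, and identified the limit as the maximal solution of a problem on the graph.

Their proof is the only one we know. It first constructs the maximal solution by Perron's method on the graph. It then determines the values of the half-relaxed limits at the node by two comparison arguments in the plane. One of these uses a barrier that is singular along the separatrix, together with a growth estimate for $H$. The other uses a special corrector. That corrector, the corrector for the loops, the asymptotics of the periods and the equicontinuity of subsolutions are imported from \cite{Ku16,Ku17}.

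Three observations shorten the argument.
\begin{enumerate}
\item A corrector is needed only on one level set at a time, and one formula gives it for the loops and the separatrix alike. The node can then be treated like any other point of the graph, and the lower limit $v^-$ satisfies a viscosity inequality there.
\item With this inequality, a comparison on the graph shows that $v^-$ lies above \emph{every} subsolution. So it is enough to show that the upper limit $v^+$ is a continuous subsolution. The maximal solution need not be constructed in advance, and its value at the node need not be identified separately.
\item The continuity of $v^+$ at the node and its boundary condition both follow from one inequality along controlled paths. No barrier is needed.
\end{enumerate}
Since we never compare solutions of \eqref{HJe}, the two uniform continuity hypotheses on $G$ in \cite{IK} can be omitted.

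Several ingredients are not new. Half-relaxed limits are due to Barles and Perthame \cite{BP}, and perturbed test functions to Evans \cite{E}; both are used in \cite{Ku16,Ku17,IK}. The corrector formula is the identity familiar from the mean ergodic theorem. Lemmas \ref{L:loops} and \ref{L:min} are essentially in \cite[Section 3]{Ku17}. We reprove the first by Kumagai's method and the second by a shorter computation. The paths in Section \ref{S:paths} come from \cite[proof of Proposition 2.3]{Ku16} and \cite[Sections 6 and 7]{IK}, and Proposition A is a variant of \cite[Proposition A.1]{IK} that incorporates the boundary condition. In Section \ref{S:max}, the modification of a subsolution near the node is a variant of the one in \cite[proof of Theorem 5.3]{IK}, and the shifted penalization is Soner's \cite{S}. Apart from textbook facts and the description of the level sets above, the only result used without proof is Perron's existence theorem.

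Sections \ref{S:problem} and \ref{S:main} set up the two problems and state the theorem. Section \ref{S:eff} studies the averaged equation. In Section \ref{S:proof} the theorem is deduced from three propositions, which are proved in Sections \ref{S:visc}, \ref{S:paths} and \ref{S:max}. The appendix contains the inequality along paths.

\medskip
\noindent\textbf{Notation:} $B_r$ is the open disc of radius $r$ about the origin, $\|f\|_{\infty,K}=\sup_K|f|$, and $U^*$, $U_*$ are the upper and lower semicontinuous envelopes of $U$. We put $F=DH/|DH|$ and $g_i=\min_{\pl_i\Omega}g$. The flow of $b$ is denoted by $X(t,x)$; it is of class $C^1$ and preserves $H$.

\section{The problem \eqref{HJe} and \eqref{BCe}}\label{S:problem}

We keep the labels of \cite{IK} for the hypotheses on $G$ and $g$.
\begin{itemize}
\item[(G1)] $G$ is continuous on $\ol\Omega\times\R^2$, and $g$ is continuous on $\pl\Omega$.
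\item[(G4)] For some $\gamma\in(0,\min_i|h_i|)$, the function $q\mapsto G(x,qDH(x))$ is convex on $\R$ whenever $0<|H(x)|<\gamma$.
\item[(G5)] For some $\nu,M>0$, we have $G(x,p)\ge\nu|p|-M$ on $\ol\Omega\times\R^2$.
\end{itemize}
These and (H1)--(H3) are assumed throughout. The remaining hypotheses (G2) and (G3) of \cite{IK}, which prescribe moduli of continuity for $G$ in $x$ and in $p$, are not assumed.

\begin{defn}
A bounded function $U$ on $\ol\Omega$ is a subsolution of \eqref{HJe} and \eqref{BCe} if the following holds. Whenever $\phi\in C^1(\ol\Omega)$ and $U^*-\phi$ has a local maximum at $x\in\ol\Omega$, either
\[
\lambda U^*(x)-\ep^{-1}b(x)\cdot D\phi(x)+G(x,D\phi(x))\le0,
\]
or $x\in\pl\Omega$ and $U^*(x)\le g(x)$. Supersolutions are defined with $U_*$, local minima and the opposite inequalities. The set of solutions, that is, of functions with both properties, is denoted by $\cS_\ep$.
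\end{defn}

\begin{prop}\label{P:exist}
Let $C_0=\max\{\|g\|_{\infty,\pl\Omega},\,\lambda^{-1}\|G(\cdot,0)\|_{\infty,\ol\Omega}\}$. For every $\ep>0$, the set $\cS_\ep$ is nonempty and its members satisfy $|U|\le C_0$.
\end{prop}

\begin{proof}
Perron's theorem \cite{I87} (see \cite{I89} for this type of boundary condition) provides a possibly discontinuous solution between any continuous subsolution and any continuous supersolution lying above it. It applies to the constants $-C_0$ and $C_0$. The bound follows by taking $\phi=0$ at a maximum point of $U^*$ and at a minimum point of $U_*$.
\end{proof}

\section{Main result}\label{S:main}

Let $\Gamma$ be the set of pairs $(i,h)$ with $i\in\cI_0$ and $h\in\bar J_i$, in which all the pairs $(i,0)$ are identified with one node $O$. We give $\Gamma$ the path metric $d$ and call the points $(i,h_i)$ its endpoints. The map
\[
\Pi:\ol\Omega\to\Gamma,\qquad \Pi(x)=(i,H(x))\quad\text{for }x\in\ol\Omega_i,
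\]
is continuous and onto. Its fibers are the loops and the separatrix. We regard $H$ also as a function on $\Gamma$ by setting $H(i,h)=h$. For a function $w$ on $\Gamma$ we write $w_i(h)=w(i,h)$.

Each loop $c_i(h)$ is a periodic orbit of $X$. Its length and its period are
\[
L_i(h)=\int_{c_i(h)}dl,\qquad T_i(h)=\int_{c_i(h)}\frac{dl}{|DH|}.
\]
For $f\in C(\ol\Omega)$, define the averages
\[
\langle f\rangle_{(i,h)}=\frac1{T_i(h)}\int_{c_i(h)}\frac{f}{|DH|}\,dl\quad(h\ne0),
\qquad \langle f\rangle_O=f(0).
\]
The first is the time average of $f$ over one period. We set
\[
\ol G(\xi,q)=\langle G(\cdot,qDH(\cdot))\rangle_\xi,\qquad \ol G_i(h,q)=\ol G((i,h),q).
\]
In particular, $\ol G(O,q)=G(0,0)$. The effective problem is
\begin{equation}\tag{HJ}\label{HJ}
\left\{
\begin{aligned}
&(\mathrm{HJ}_i)&&\lambda u_i+\ol G_i(h,u_i')=0\quad\text{in }J_i,\\
&(\mathrm{BC}_i)&&u_i(h_i)=g_i,\\
&(\mathrm{NC})&&u_0(0)=\dots=u_{N-1}(0).
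\end{aligned}\right.
\end{equation}
An $N$-tuple in $\prod_iC(\bar J_i)$ satisfying (NC) is the same thing as a function in $C(\Gamma)$.

\begin{defn}
A function $w\in C(\Gamma)$ is a subsolution of \eqref{HJ} if the following holds for each $i$. Whenever $\phi\in C^1(\R)$ and $w_i-\phi$ has a local maximum, relative to $\bar J_i$, at $h\neq0$, either
\[
\lambda w_i(h)+\ol G_i(h,\phi'(h))\le0,
\]
or $h=h_i$ and $w_i(h_i)\le g_i$. Supersolutions are defined with local minima and the opposite inequalities. A solution has both properties, and it is maximal if it lies above every solution.
\end{defn}

\begin{thm}\label{T:main}
Assume {\rm(H1)--(H3)}, {\rm(G1)}, {\rm(G4)} and {\rm(G5)}.
\begin{itemize}
\item[(i)] Problem \eqref{HJ} has a maximal solution $u=(u_0,\dots,u_{N-1})$.
\item[(ii)] The function $u\circ\Pi$, which equals $u_i\circ H$ on $\ol\Omega_i$, satisfies
\[
\lim_{\ep\to0+}\sup\{\|U-u\circ\Pi\|_{\infty,K}\mid U\in\cS_\ep\}=0
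\]
for every compact set $K\subset\Omega$.
\end{itemize}
\end{thm}

This is \cite[Theorem 3.1]{IK} without the hypotheses (G2) and (G3).

\section{The effective problem in the edges}\label{S:eff}

Regular level curves vary continuously, in the $C^1$ sense, with the level. Hence $T_i$ and $\ol G_i$ are continuous where $h\ne0$. The first three lemmas concern the limit $h\to0$. In this section, suprema over $(i,h)$ run over all loops.

\begin{lem}\label{L:loops}
\begin{itemize}
\item[(i)] The lengths $L_i(h)$ are bounded, and
\[
\ell(r):=\sup_{i,h}\int_{c_i(h)\cap B_r}dl\ \to\ 0\quad\text{as }r\to0+.
\]
\item[(ii)] As $J_i\ni h\to0$, we have $\liminf L_i(h)>0$ and $T_i(h)\to\infty$.
\end{itemize}
\end{lem}

\begin{proof}
By (H3), $|\dive F|\le C|x|^{m-n}$ near the origin. As $m-n>-2$, the function $\dive F$ is integrable over $\Omega$. For $\chi\in C^1(\R^2)$, the divergence theorem, applied to $\chi F$ in the region between $c_i(h)$ and $c_i(h_i)$, gives
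\[
\Big|\int_{c_i(h)}\chi\,dl-\int_{c_i(h_i)}\chi\,dl\Big|\le\int_\Omega\big(|D\chi|+|\chi||\dive F|\big)\,dx .
\]
The choice $\chi=1$ bounds the lengths. For small $r$, take $0\le\chi\le1$ with $\chi=1$ on $B_r$, $\chi=0$ outside $B_{2r}$, and $|D\chi|\le2/r$. Then $\ell(r)\le8\pi r+\int_{B_{2r}}|\dive F|\,dx$, which proves (i).

Any disc centered on $\pl D_i$ meets $c_i(h)$ for all $h\in J_i$ close to $0$. Indeed, start at a point of $D_i$ in the disc and move toward the center until $H$ first vanishes. Taking as centers the origin and one other point of $\pl D_i$, we see that $\min_{c_i(h)}|x|\to0$ while $\liminf\max_{c_i(h)}|x|>0$. This gives the bound on $L_i$. Since $|b(x)|\le C|x|$ on $\ol\Omega$, we also have $\max_{c_i(h)}|x|\le e^{CT_i(h)}\min_{c_i(h)}|x|$, so $T_i(h)\to\infty$.
\end{proof}

By (i), the time that a loop spends outside $B_r$ in one period is bounded:
\[
t_r:=\sup_{i,h}\int_{c_i(h)\setminus B_r}\frac{dl}{|DH|}<\infty\qquad\text{for each }r>0.
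\]

\begin{lem}\label{L:corr}
Let $f\in C(\ol\Omega)$.
\begin{itemize}
\item[(i)] $\langle f\rangle_{(i,h)}\to f(0)$ as $J_i\ni h\to0$.
\item[(ii)] For every $\xi\in\Gamma$ and $\eta>0$, there is $\psi\in C^1(\R^2)$ such that
\[
|f-b\cdot D\psi-\langle f\rangle_\xi|\le\eta\quad\text{on }\Pi^{-1}(\xi).
\]
\end{itemize}
\end{lem}

\begin{proof}
By uniform approximation we may assume that $f\in C^1(\R^2)$. For $\tau>0$, set
\[
f_\tau(x)=\frac1\tau\int_0^\tau f(X(t,x))\,dt,\qquad
\psi(x)=-\int_0^\tau\Big(1-\frac t\tau\Big)f(X(t,x))\,dt .
\]
Since $b(x)\cdot D_x[f(X(t,x))]=\pl_t[f(X(t,x))]$, an integration by parts gives
\[
f-b\cdot D\psi=f_\tau .
\]
If $\xi=(i,h)$ with $h\ne0$, the choice $\tau=T_i(h)$ makes $f_\tau=\langle f\rangle_\xi$ on $c_i(h)$. This proves (ii) for $\xi\ne O$.

For $x\in c_i(h)$, $0<\tau\le T_i(h)$ and $r>0$, we have
\begin{equation}\label{E:time}
|f_\tau(x)-f(0)|\le\sup_{B_r}|f-f(0)|+2\|f\|_{\infty,\ol\Omega}\,\frac{t_r}\tau .
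\end{equation}
Taking $\tau=T_i(h)$, and letting $h\to0$ and then $r\to0$, we get (i). Next, every point of the separatrix is a limit of points of $\Omega_0$, whose periods tend to infinity. So \eqref{E:time} holds on the separatrix for all $\tau>0$. Choosing $r$ small and then $\tau$ large proves (ii) for $\xi=O$.
\end{proof}

\begin{lem}\label{L:min}
For each $i$, we have $\displaystyle\liminf_{J_i\ni h\to0}\ \inf_{q\in\R}\ol G_i(h,q)\ge G(0,0)$.
\end{lem}

\begin{proof}
Fix $\eta>0$, and put $\widetilde G=G-G(0,0)+\eta$ and $M_0=G(0,0)+M\ge0$. Choose $r_0>0$ so that $\widetilde G(x,p)\ge0$ when $|x|,|p|\le r_0$. By (G5),
\[
\widetilde G(x,p)\ge\nu|p|-M_0\quad\text{for all }x,\qquad
\widetilde G(x,p)\ge-\frac{M_0}{r_0}|p|\quad\text{for }|x|\le r_0 .
\]
Let $r\le r_0$. Using the first bound outside $B_r$ and the second inside, we get
\[
T_i(h)\big(\ol G_i(h,q)-G(0,0)+\eta\big)\ge
|q|\Big\{\nu L_i(h)-\Big(\nu+\frac{M_0}{r_0}\Big)\ell(r)\Big\}-M_0t_r .
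\]
By Lemma \ref{L:loops}, we can fix $r$ so that the expression in braces is nonnegative for all $h$ near $0$. Now divide by $T_i(h)$, which tends to infinity.
\end{proof}

\begin{lem}\label{L:sub}
\begin{itemize}
\item[(i)] A bounded upper semicontinuous viscosity subsolution of {\rm(HJ$_i$)} is Lipschitz continuous on $J_i\cap\{|h|>\delta\}$ for every $\delta>0$.
\item[(ii)] If $w$ is a subsolution of \eqref{HJ}, then $w_i(h_i)\le g_i$ for all $i$, and
\[
\lambda w(O)+G(0,0)\le0 .
\]
\end{itemize}
\end{lem}

\begin{proof}
By (G5),
\begin{equation}\label{E:coer}
\ol G_i(h,q)\ge\nu|q|\min_{c_i(h)}|DH|-M .
\end{equation}
So the subsolution in (i) satisfies $|w'|\le\Lambda$ in the viscosity sense on the given interval, for some constant $\Lambda$. As is well known, it is then $\Lambda$-Lipschitz. (If, say, $h<k$ and $w(h)>w(k)+\Lambda(k-h)$, pick $a<h$ in the interval. For small $s>0$, the function $w(t)+\Lambda t-s/(t-a)$ has an interior maximum on $(a,k]$, which is impossible.)

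Let $w$ be as in (ii). By (i), the function $w_i(h)-R|h-h_i|$ has a local maximum at $h_i$ for all large $R$. In view of \eqref{E:coer}, this forces $w_i(h_i)\le g_i$. Finally, $\lambda w_0(h)+\ol G_0(h,w_0'(h))\le0$ at every point of differentiability of $w_0$, hence almost everywhere. Let $h\to0$ through such points and apply Lemma \ref{L:min}.
\end{proof}

\section{Proof of the main theorem}\label{S:proof}

We take the half-relaxed limits directly on the graph. For $\xi\in\Gamma$, set
\begin{align*}
v^+(\xi)&=\lim_{r\to0+}\sup\{U(x)\mid U\in\cS_\ep,\ 0<\ep<r,\ d(\Pi(x),\xi)<r\},\\
v^-(\xi)&=\lim_{r\to0+}\inf\{U(x)\mid U\in\cS_\ep,\ 0<\ep<r,\ d(\Pi(x),\xi)<r\}.
\end{align*}
By Proposition \ref{P:exist}, these functions are bounded and $v^-\le v^+$. They are upper and lower semicontinuous, respectively. They do not change if $U$ is replaced by $U^*$ in the first formula and by $U_*$ in the second.

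The theorem follows from the next three propositions. In the first, $\xi$ may be the node.

\begin{prop}\label{P:visc}
Let $\xi\in\Gamma$, $\phi\in C^1(\R)$ and $q=\phi'(H(\xi))$.
\begin{itemize}
\item[(i)] If $v^+-\phi\circ H$ has a local maximum at $\xi$, and $\xi$ is not an endpoint, then $\lambda v^+(\xi)+\ol G(\xi,q)\le0$.
\item[(ii)] If $v^--\phi\circ H$ has a local minimum at $\xi$, then either $\lambda v^-(\xi)+\ol G(\xi,q)\ge0$, or $\xi$ is an endpoint $(i,h_i)$ and $v^-(\xi)\ge g_i$.
\end{itemize}
\end{prop}

\begin{prop}\label{P:ends}
For each $i\in\cI_0$,
\[
\lim_{J_i\ni h\to0}v_i^+(h)=v^+(O)\qquad\text{and}\qquad\limsup_{J_i\ni h\to h_i}v_i^+(h)\le g_i .
\]
\end{prop}

\begin{prop}\label{P:max}
Every subsolution $w$ of \eqref{HJ} satisfies $w\le v^-$ on $\Gamma$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Proposition \ref{P:visc}, $v_i^+$ is a subsolution of (HJ$_i$). By Lemma \ref{L:sub}(i) and Proposition \ref{P:ends}, there is $u\in C(\Gamma)$ that agrees with $v^+$ off the endpoints and satisfies $u_i(h_i)\le g_i$. Thus $u$ is a subsolution of \eqref{HJ}, and Proposition \ref{P:max} gives $u\le v^-$. On the other hand, $v^-\le v^+=u$ off the endpoints, and $v^-\le u$ at the endpoints by lower semicontinuity. Hence $u=v^-$ on $\Gamma$. Proposition \ref{P:visc} now shows that $u$ is a supersolution, and Proposition \ref{P:max} shows that it is maximal. This proves (i).

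If $\ep_k\to0+$, $U_k\in\cS_{\ep_k}$ and $x_k\to x\in\Omega$, then $U_k(x_k)\to u(\Pi(x))$, because $v^+=v^-=u$ at $\Pi(x)$. Since $K$ is compact and $u\circ\Pi$ is continuous, (ii) follows.
\end{proof}

\section{Viscosity properties of $v^+$ and $v^-$}\label{S:visc}

\begin{proof}[Proof of Proposition \ref{P:visc}]
We prove (ii). The proof of (i) is the same with the inequalities reversed, and involves no boundary points.

If $\xi=(i,h_i)$, we may suppose that $v^-(\xi)<g_i$. After subtracting $(h-H(\xi))^2$ from $\phi(h)$, we may also suppose that $\xi$ is the only minimum point of $v^--\phi\circ H$ in a compact neighborhood $W$ of $\xi$. Fix $\eta>0$, and let $\psi$ be given by Lemma \ref{L:corr}(ii) for $f(x)=G(x,qDH(x))$.

Choose $\ep_k\to0+$, $U_k\in\cS_{\ep_k}$ and $x_k\in\ol\Omega$ with $\Pi(x_k)\to\xi$ and $(U_k)_*(x_k)\to v^-(\xi)$. Let $y_k$ minimize $(U_k)_*-\phi\circ H-\ep_k\psi$ over the compact set $\Pi^{-1}(W)$. Along a subsequence, $y_k\to y$ and $(U_k)_*(y_k)$ converges. Comparing $y_k$ with $x_k$, we find
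\[
v^-(\Pi(y))-\phi(H(y))\le\lim_{k\to\infty}(U_k)_*(y_k)-\phi(H(y))\le v^-(\xi)-\phi(H(\xi)).
\]
Therefore $\Pi(y)=\xi$ and $(U_k)_*(y_k)\to v^-(\xi)$. For large $k$, then, $y_k$ is a local minimum point relative to $\ol\Omega$, and either $y_k\in\Omega$ or $(U_k)_*(y_k)<g(y_k)$. Since $b\cdot DH=0$, the supersolution inequality reads
\[
\lambda(U_k)_*(y_k)-b(y_k)\cdot D\psi(y_k)+G\big(y_k,\phi'(H(y_k))DH(y_k)+\ep_kD\psi(y_k)\big)\ge0 .
\]
In the limit,
\[
0\le\lambda v^-(\xi)+f(y)-b(y)\cdot D\psi(y)\le\lambda v^-(\xi)+\ol G(\xi,q)+\eta .
\]
As $\eta$ is arbitrary, (ii) follows.
\end{proof}

\section{The function $v^+$ at the node and the endpoints}\label{S:paths}

Fix $\ep>0$ and $U\in\cS_\ep$, and put $C_1=M+\lambda C_0+1$. Call a $C^1$ path $Y:[0,\tau]\to\R^2$ \emph{admissible} if $|\dot Y-\ep^{-1}b(Y)|\le\nu$. Proposition A in the appendix shows that
\begin{equation}\label{E:path}
U^*(Y(0))\le U^*(Y(\tau))+C_1\tau\quad\text{for every admissible path in }\Omega .
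\end{equation}
Put $\mu_i(h)=\max_{c_i(h)}U^*$. Applying \eqref{E:path} to $Y(t)=X(t/\ep,x)$, we get
\begin{equation}\label{E:loop}
\mu_i(h)\le U^*(y)+C_1\ep T_i(h)\quad\text{for all }y\in c_i(h),\ h\in J_i .
\end{equation}

To change levels we use the solutions of
\[
\dot Y=\ep^{-1}b(Y)\pm\nu F(Y),
\]
which we call \emph{spirals}. They are admissible, and $\frac d{dt}H(Y)=\pm\nu|DH(Y)|$ along them. By (H3), $|H(x)|\le C|x|^{m+2}$ near the origin. Hence, for some $A>0$,
\[
|DH|\ge A|H|^\alpha\quad\text{on }\ol\Omega,\qquad\text{where }\alpha=\frac n{m+2}<1 .
\]
Set $\rho(h)=|h|^{1-\alpha}/((1-\alpha)\nu A)$. Along a spiral in $\ol\Omega$ we have $|\frac d{dt}\rho(H(Y))|\ge1$ wherever $H(Y)\ne0$. So a spiral takes time at most $|\rho(h)-\rho(h')|$ to pass between levels $h$ and $h'$ with $hh'\ge0$. It can be continued, forward or backward, as long as it stays in $\ol\Omega$ and away from the origin. In particular, it cannot run into the origin in a time direction in which $|H|$ increases.

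\begin{proof}[Proof of Proposition \ref{P:ends}]
We begin with the node. Let $0<\delta<\min_i|h_i|$, and put $\delta_0=\delta$, $\delta_i=-\delta$ for $i\in\cI_1$, and $T=\max_jT_j(\delta_j)$.

From any $x\ne0$ with $|H(x)|\le\delta$, a spiral along which $|H|$ increases reaches one of the loops $c_j(\delta_j)$ within time $\rho(\delta)$. By \eqref{E:path},
\begin{equation}\label{E:out}
U^*(x)\le\max_{j\in\cI_0}\mu_j(\delta_j)+C_1\rho(\delta).
\end{equation}
This holds for $x=0$ too. Indeed, since $b(0)=0$, the segment from $0$ to any sufficiently close point $y\neq0$, traversed with speed $\nu/2$, is admissible. Thus $U^*(0)\le U^*(y)+2C_1|y|/\nu$, and we let $y\to0$.

For $i\in\cI_1$, pick a point of $\pl D_i\setminus\{0\}$. It is a regular point of $H$, so $\{H<0\}$ coincides with $D_i$ near it. One of the two spirals through this point leads from $c_0(\delta)$ to $c_i(-\delta)$, and the other leads from $c_i(-\delta)$ to $c_0(\delta)$, each within time $2\rho(\delta)$. By \eqref{E:path} and \eqref{E:loop},
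\[
|\mu_0(\delta)-\mu_i(-\delta)|\le2C_1\rho(\delta)+C_1\ep T .
\]
Together with \eqref{E:out}, this gives, for every $i\in\cI_0$,
\[
U^*\le\mu_i(\delta_i)+5C_1\rho(\delta)+2C_1\ep T\quad\text{on }\{|H|\le\delta\}.
\]
Here $C_1$, $\rho$ and $T$ do not depend on $\ep$ or $U$. Hence $v^+(O)\le v_i^+(\delta_i)+5C_1\rho(\delta)$. Letting $\delta\to0$ and using the upper semicontinuity of $v^+$, we obtain the first assertion.

Now let $h\in J_i$, and choose $y\in\pl_i\Omega$ with $g(y)=g_i$. Consider the spiral through $y$ along which $|H|$ increases. It comes from $c_i(h)$ within time $\rho(h_i)-\rho(h)$, meets $\pl\Omega$ only at $y$, and then leaves $\ol\Omega$. If we stop it arbitrarily soon after it passes $y$, alternative (b) of Proposition A must hold. With \eqref{E:loop}, this gives
\[
\mu_i(h)\le g_i+C_1\big(\rho(h_i)-\rho(h)\big)+C_1\ep T_i(h).
\]
Since $\rho$ and $T_i$ are continuous in $J_i$, it follows that $v_i^+(h)\le g_i+C_1(\rho(h_i)-\rho(h))$. Letting $h\to h_i$ proves the second assertion.
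\end{proof}

\section{The maximality of $v^-$}\label{S:max}

\begin{proof}[Proof of Proposition \ref{P:max}]
We first make $w$ constant near the node. This is the only place where (G4) is used.

Fix $\eta>0$. By Lemmas \ref{L:corr}(i) and \ref{L:sub}(ii), there is $\delta\in(0,\gamma)$ such that, for all $i$ and all $h\in J_i$ with $|h|<\delta$,
\begin{equation}\label{E:flat}
|w_i(h)-w(O)|\le\eta\qquad\text{and}\qquad\lambda(w(O)-\eta)+\ol G_i(h,0)\le0 .
\end{equation}
Choose points $\kappa_i\in J_i$ with $|\kappa_i|<\delta$ at which $w_i$ is differentiable, and define
\[
\tilde w_i(h)=\begin{cases}
w(O)-\eta&\text{if }|h|\le|\kappa_i|,\\
w(O)-\eta+w_i(h)-w_i(\kappa_i)&\text{if }|h|\ge|\kappa_i| .
\end{cases}
\]
Then $\tilde w$ is Lipschitz continuous on $\Gamma$, with constant $\Lambda$ say, and $w-2\eta\le\tilde w\le w$.

Each $\tilde w_i$ is a subsolution of (HJ$_i$). Away from $\kappa_i$, this follows from \eqref{E:flat} and from $\tilde w\le w$. The slope $q$ of a test function touching $\tilde w_i$ from above at $\kappa_i$ lies between the one-sided derivatives, which are $0$ and $w_i'(\kappa_i)$. The inequality $\lambda\tilde w_i(\kappa_i)+\ol G_i(\kappa_i,q)\le0$ holds for these two slopes. It holds in between because $\ol G_i(\kappa_i,\cdot)$ is convex by (G4).

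As $\eta$ is arbitrary, it suffices to prove that $\tilde w\le v^-$. Suppose that the upper semicontinuous function $\tilde w-v^-$ has a positive maximum $\theta$ on $\Gamma$.

If the maximum is attained at $O$, then $v^-$ has a local minimum at $O$. Proposition \ref{P:visc}(ii) with $\phi=0$ and Lemma \ref{L:sub}(ii) give
\[
\lambda v^-(O)\ge-G(0,0)\ge\lambda w(O)\ge\lambda\tilde w(O),
\]
which contradicts $\theta>0$.

Otherwise the maximum is attained at some $(i,\hat h)$ with $\hat h\ne0$, and the usual doubling of variables applies. We treat $i=0$; the other edges are handled in the same way after the reflection $h\mapsto-h$. For small $s>0$, let $(h^s,k^s)$ be a maximum point of
\[
\Phi_s(h,k)=\tilde w_0(k)-v_0^-(h)-s^{-2}(k-h+s)^2-(h-\hat h)^2\quad\text{on }\bar J_0\times\bar J_0 .
\]
We have
\[
\theta-\Lambda s\le\Phi_s(\hat h,\hat h-s)\le\Phi_s(h^s,k^s)\le\theta+\Lambda|k^s-h^s|-(h^s-\hat h)^2 .
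\]
As $s\to0$, the lower bound forces $k^s-h^s\to0$. It then follows that $h^s,k^s\to\hat h$ and $v_0^-(h^s)\to v_0^-(\hat h)$.

Put $e^s=k^s-h^s+s$. The inequality $\Phi_s(h^s,h^s-s)\le\Phi_s(h^s,k^s)$ gives $|e^s|\le\Lambda s^2$. Thus $q^s=2e^s/s^2$ is bounded, and $0<k^s<h^s\le h_0$ for small $s$. If $\hat h<h_0$, then $h^s<h_0$ for small $s$. If $\hat h=h_0$, then $v_0^-(h^s)\to\tilde w_0(h_0)-\theta<g_0$ by Lemma \ref{L:sub}(ii). In both cases, the subsolution property of $\tilde w_0$ and Proposition \ref{P:visc}(ii) yield
\[
\lambda\tilde w_0(k^s)+\ol G_0(k^s,q^s)\le0\le\lambda v_0^-(h^s)+\ol G_0\big(h^s,q^s-2(h^s-\hat h)\big).
\]
Letting $s\to0$ along a sequence for which $q^s$ converges, we get $\lambda\theta\le0$, a contradiction.
\end{proof}

\section*{Appendix}

Admissible paths and the constant $C_1=M+\lambda C_0+1$ are as in Section \ref{S:paths}.

\begin{propA}
Let $U\in\cS_\ep$, and let $Y:[0,\tau]\to\R^2$ be admissible with $Y(0)\in\ol\Omega$. Then at least one of the following holds:
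\begin{itemize}
\item[(a)] $Y(\tau)\in\ol\Omega$ and $U^*(Y(0))\le U^*(Y(\tau))+C_1\tau$;
\item[(b)] $U^*(Y(0))\le g(Y(t))+C_1\tau$ for some $t\in[0,\tau]$ with $Y(t)\in\pl\Omega$.
\end{itemize}
\end{propA}

\begin{proof}
For $\beta>0$, let $\Theta_\beta$ be the maximum of
\[
U^*(x)+C_1t-\beta|x-Y(t)|^2\quad\text{over }\ol\Omega\times[0,\tau],
\]
attained at $(x_\beta,t_\beta)$. Then
\begin{equation}\tag{A.1}\label{E:A1}
U^*(Y(0))\le\Theta_\beta\le U^*(x_\beta)+C_1\tau .
\end{equation}
Since $\Theta_\beta$ is nonincreasing in $\beta$ and bounded below,
\[
\beta|x_\beta-Y(t_\beta)|^2\le2(\Theta_{\beta/2}-\Theta_\beta)\to0\quad\text{as }\beta\to\infty .
\]

We claim that, for large $\beta$, either $t_\beta=\tau$, or $x_\beta\in\pl\Omega$ and $U^*(x_\beta)\le g(x_\beta)$. Suppose that neither holds, and put $p=2\beta(x_\beta-Y(t_\beta))$. Maximality in $t$ gives $C_1+p\cdot\dot Y(t_\beta)\le0$. Maximality in $x$, the subsolution inequality and (G5) give $\nu|p|-\ep^{-1}b(x_\beta)\cdot p\le C_1-1$. By admissibility and the local Lipschitz continuity of $b$,
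\[
C_1\le\nu|p|-\ep^{-1}b(Y(t_\beta))\cdot p\le C_1-1+C\ep^{-1}\beta|x_\beta-Y(t_\beta)|^2,
\]
with $C$ independent of $\beta$. This is false for large $\beta$, so the claim holds.

Now let $\beta\to\infty$ along a sequence for which $(x_\beta,t_\beta)$ converges, necessarily to a point of the form $(Y(t),t)$, and for which the same case of the claim always occurs. By \eqref{E:A1}, the first case gives (a), since $U^*$ is upper semicontinuous. The second gives (b), since $g$ is continuous.
\end{proof}

\end{document}
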